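# Existence of a Polymer Phase in a Ferromagnetic Spin Model with Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cirillo and Stramaglia argued, by a first order cumulant expansion, that Ising spins which only try to agree with the majority of their neighbors order at low temperature into alternate plus and minus polymers. We prove that this happens for a suitable majority rule on the square lattice. The rule has finite range and is invariant under translations and rotations by $90^\circ$. It is a plain majority whose ties are resolved by further ferromagnetic couplings. For every $\beta\ge16$, zero temperature included, there are twelve Gibbs states made of diagonal stripes of mean width three with fluctuating boundaries. The stripes are selected by entropy alone.

## 1. Introduction.

Striped patterns in Ising-like systems usually come from competing ferromagnetic and antiferromagnetic couplings, which favor a modulated ground state (see, e.g., [1, 2]). Order can also be selected by entropy among many ground states [3, 4]; the columnar phase of hard squares is a related example [5].

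Cirillo and Stramaglia [6] proposed a very simple source of stripes. Take spins $s_v=\pm1$ on $\mathbb Z^2$ and the hamiltonian

$$H(s)=-\beta\sum_v s_v\phi_v(s),\qquad \phi_v(s)=\operatorname{sign}\sum_r w(r)\,s_{v+r},\tag{1}$$

with $w\ge0$ of finite support. They took for $w$ the indicator of the $3\times3$ block or of the five-site cross. From one renormalization step, truncated at the first cumulant, they predicted a low temperature phase of alternate parallel polymers. The predicted width is three for the square block, and the polymers are tilted for the cross. The approximation is uncontrolled, and we know of no proof of such a phase for any choice of $w$.

Some condition on $w$ is necessary. For the block $\{0,e_1,e_2\}$ one has

$$2s_v\phi_v=1+s_vs_{v+e_1}+s_vs_{v+e_2}-s_{v+e_1}s_{v+e_2}.$$

After reversing the spins of one sublattice this is the triangular antiferromagnet, which has no transition at positive temperature [7].

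In this paper we exhibit a rule for which the polymer phase can be proved. Let $\rho$ be the rotation by $90^\circ$ and $|\cdot|$ the sup norm. Let $S$ be the set of vectors having exactly one coordinate divisible by 3, and put

$$X_r(v)=\sum_{k=0}^3 s_{v+\rho^kr},\qquad r\in S .$$

Fix $K=3000$, $\kappa=10^{-12}$, and a multiple $g$ of $K$ such that

$$60K/g+3\log_2(g+1)/g\le\kappa/10.\tag{2}$$

Let $p$ be a large odd multiple of $g$, and set $R=3p$, $q=6g$, $Q=[1,R]\times[0,R]$. The four rotations of $Q$ partition $[-R,R]^2\setminus\{0\}$. Our block is a periodic repetition of the four arms of the cross,

$$B=\{r:\ |r|\le R,\ r\equiv\pm e_1\text{ or }\pm e_2 \bmod 6\}.$$

Define

$$m(v)=\sum_{r\in B}s_{v+r},\qquad Y_c(v)=\sum_{r\in Q\cap S,\ r\equiv c\ \mathrm{mod}\ q}X_r(v),\quad c\in\mathbb Z_q^2 .$$

Note that $m$ is a sum of some of the $Y_c$. We let $\phi_v$ be the sign of the first nonzero entry of the list

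$$m(v);\qquad Y_c(v)\ \text{ in a fixed order};\qquad X_r(v),\ r\in Q\cap S,\ \text{ by nondecreasing }|r|;\qquad s_v.\tag{3}$$

This rule has the form (1). Multiply the entries by $1,\lambda,\lambda^2,\dots$, with $0<\lambda\le\frac12(2R+1)^{-2}$, and add them. The resulting weights are nonnegative, invariant under $\rho$, and within $2\lambda$ of the indicator of $B$.

A site is *frustrated* if $s_v\ne\phi_v$, and $D$ denotes the set of frustrated sites. Up to a constant, $e^{-H}=e^{-2\beta|D|}$. At $\beta=\infty$ this weight is read as the indicator of $D=\emptyset$.

Let $f$ be the 6-periodic function with values $0,1,1,0,-1,-1$ at $0,\dots,5$. The twelve *polymer profiles* are

$$\sigma_a(x,y)=f(x\pm y-j),\qquad a=(\pm,j),\quad j\in\mathbb Z_6 .$$

**Theorem.** *Let $\varepsilon>0$. If $p$ is large enough, the following hold for the model (1), (3).*

*(i) For every $\beta\in[16,\infty]$ and every $a$ there is a $6\mathbb Z^2$-periodic Gibbs state $\mu_a$ with*

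$$|\mu_a(s_v)-\sigma_a(v)|\le\varepsilon\qquad\text{for all }v .$$

*(ii) Partition the lattice into boxes of a suitable side $L>R$. For $\beta\in[16,\infty)$ and every Gibbs state, almost surely the following boxes have lower density at least $1-\varepsilon$: those in which, for some $a$, $s=\sigma_a$ wherever $\sigma_a\neq0$.*

*(iii) The residual entropy per site is within $\varepsilon$ of $\frac13\ln2$.*

In $\mu_a$, pairs of plus diagonals alternate with pairs of minus diagonals. Between them run single diagonals of almost free spins, which form the fluctuating boundaries of the polymers. Translation and rotation invariance are both broken, and (ii) excludes a coexisting ferromagnetic phase. For small $\beta$ the Gibbs state is unique by Dobrushin's criterion [8, Ch. 6], so a phase transition occurs. The theorem does not decide the two small blocks of [6]: both the long range and the rule for ties are used in the proof.

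The ground states of (1) are the roots of a weighted median filter [9, 10], that is, the fixed points of a majority automaton (see [11] for the structure of stable configurations of the cross). They include the two constant configurations, so the energy gives no advantage to stripes. The main work is to show that other roots carry less entropy.

For the rest we use known methods: restricted ensembles [12], coarse graining on several scales as for Kac potentials [13], and Pirogov–Sinai theory [14, 15].

In Section 2 we collect some properties of the rule. In Section 3 we bound the entropy of disordered regions, and in Section 4 we prove the theorem. Conclusions are drawn in Section 5.

## 2. Some properties of the majority rule.

We partition $\mathbb Z^2$ into *windows* of side 30, *squares* of side $K$, *tiles* of side $g$ and *cells* of side $p$, each partition refining the next.

The *type* of a site is its residue modulo 3, and its *class* is its residue modulo 6. Two types are *adjacent* if their difference is in $S$, that is, if they share a row or a column of $\mathbb Z_3^2$. A set of pairwise nonadjacent types has at most three elements. It has three exactly when it forms one of the six *families*

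$$F=\{x\pm y\equiv j \bmod 3\}.$$

A family contains 12 classes, and every type outside it is adjacent to a type in it. The zero set of $\sigma_a$ is a family $F_a$.

A site $v$ is *$\ell$-balanced* if $X_r(v)=0$ for all $r\in S$ with $|r|\le\ell$. If $v$ is $R$-balanced, then $\phi_v=s_v$. Otherwise $\phi_v$ is determined by the spins in $v+S$.

A cell is *$a$-good* if in it $s=\sigma_a$ off $F_a$, and $s$ takes both values on each class of $F_a$. A cell is good for at most one $a$, and it has $(2^{p^2/36}-2)^{12}$ $a$-good configurations. Put $N=|B|/4$, the number of sites of $B$ in each of its four classes.

**Lemma 1.** *If all cells meeting $v+[-R,R]^2$ are $a$-good, then $v\notin D$. If moreover $v\in F_a$, then $v$ is $R$-balanced.*

*Proof.* If $v\in F_a$ and $r\in S$, then $\sigma_a(v+r)=-\sigma_a(v-r)\ne0$. Hence every $X_r(v)$ with $|r|\le R$ vanishes.

If $v\notin F_a$, two of the four classes in $v+B$ agree with $s_v$ and contribute $2N$ to $s_vm(v)$. The other two lie in $F_a$. They contribute more than $-2N$, because they take both values in the cell of $v$. So $s_vm(v)>0$. ∎

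Conversely, a few balanced sites force periodicity over a long distance. The proof uses the classical elimination of terms in a functional equation by finite differences.

**Lemma 2.** *Let $E$ be a window, $o$ one of its four central sites, and $F$ a family. If all sites of $F\cap E$ are $\ell$-balanced, then $s_z=s_{z+6e}$ for $e\in\{e_1,e_2\}$, $z\notin F$, $|z-o|\le\ell-16$.*

*Proof.* Put $d=6e$. Choose $v\in F$ with $|v-o|\le1$ and $r=z-d-v\in S$. The vectors

$$t_1=3(e-\rho e),\qquad t_2=3e,\qquad t_3=3(e+\rho e)$$

satisfy $t_k-\rho^{-k}t_k=d$. For $I\subset\{1,2,3\}$ let

$$v_I=v+\sum_{k\in I}t_k,\qquad r_I=r-\sum_{k\in I}\rho^{-k}t_k .$$

Then $v_I\in F\cap E$, $r_I\in S$ and $|r_I|\le\ell$.

For $j=1,2,3$ the site $v_I+\rho^jr_I$ does not depend on whether $j\in I$. For $j=0$ it equals $z+(|I|-1)d$. Therefore

$$0=\sum_I(-1)^{|I|}X_{r_I}(v_I)=s_{z-d}-3s_z+3s_{z+d}-s_{z+2d}.$$

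Since the spins are $\pm1$, this forces $s_z=s_{z+d}$. ∎

A *pattern* is a pair $(F,\sigma)$, where $\sigma$ is a 6-periodic $\pm1$ configuration on the complement of $F$ with $X_{e_1}=0$ on $F$. There are at most $6\cdot2^{24}$ patterns. A pattern is *wrong* if it is not given by one of the $\sigma_a$.

**Lemma 3.** *For every wrong pattern there is a class with the following property. Let $v$ belong to it, let $s=\sigma$ off $F$ in $v+[-R,R]^2$, and let the spins on $F$ be independent fair signs. Then $v\in D$ with probability at least $1/4$.*

*Proof.* Suppose that $\sigma$ agrees on all nearest neighbor pairs off $F$. Then it is constant on each strip between consecutive diagonals of $F$, and $X_{e_1}=0$ makes these constants alternate. So the pattern is not wrong.

Hence some $v\notin F$ has a disagreeing neighbor off $F$. The two classes of $v+B$ off $F$ contribute at most 0 to $s_vm(v)$. The other two contribute a sum of $2N$ fair signs, which is negative with probability at least $1/4$. ∎

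The last property is that the sums $Y_c$ can be computed sequentially, although the rule has no preferred direction.

The *position* of a site is its residue in $[0,p)^2$. The position of a tile is that of its lower left site. One position *precedes* another if they differ and the first is no larger in either coordinate. The *line sums* of a cell are the sums of the spins along each of its rows and columns, taken separately for each residue modulo $q$. There are $2pq$ of them.

**Lemma 4.** *Suppose that the line sums of all cells are known.*

*(a) Every $Y_c(v)$ is determined by the spins whose positions precede that of $v$.*

*(b) Let $u,v$ lie in one tile, and let $c=v-u\in S$ have positive coordinates. Then $Y_c(v)-s_u$ is determined by the spins in the tiles whose positions precede that of this tile.*

*Proof.* The quantity $Y_c(v)$ is the sum over $k$ of the spins in the rectangle $v+\rho^kQ$ having residue $v+\rho^kc$ modulo $q$.

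Write $v=(x,y)$. The horizontal side of each rectangle is an interval $(x',x'']$ with endpoints of the form $x+Rn$ or $x+Rn-1$, where $n\in\{-1,0,1\}$. Its indicator is a signed sum of full sides of cells and of two initial segments of such sides. The segments end at $x'$ and $x''$ and may be empty. The same holds vertically.

Multiply the two decompositions. Every term containing a full side is determined by the line sums. The remaining terms involve only sites

$$u'=v+Rn-b,\qquad n\in\{-1,0,1\}^2,\quad b_1,b_2\ge0,$$

which lie in the cell of $v+Rn$ and satisfy

$$Rn-b\equiv\rho^kc \pmod q\quad\text{for some }k.\tag{4}$$

Since $R\in p\mathbb Z$, the site $v+Rn$ has the same position as $v$. For $c\in S$, condition (4) excludes $b=0$, and for $c\notin S$ we have $Y_c=0$. This proves (a).

For (b), consider a site $u'$ whose tile has the same position as the tile of $v$. Then $|b|<g$, and so $|b+\rho^kc|<2g$. As $R\equiv3g\pmod{6g}$, condition (4) forces $n=0$ and $-b=\rho^kc$. For $k\ne2$ the vector $\rho^kc$ has a positive coordinate. Thus $k=2$ and $u'=u$. This site occurs with coefficient one, from the upper right corner of $v+\rho^2Q$. ∎

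## 3. The entropy of the rough regions.

A cell is *rough* if, for every family $F$, each of its windows contains a site of $F$ that is not $R$-balanced. Good cells carry almost $1/3$ of a bit per site. We now show that rough cells carry strictly less.

**Proposition 5.** *Let $p$ be large and $\beta\ge16$. For every finite union $U$ of cells and every configuration outside $U$,*

$$\sum_{s_U:\ \text{all cells of }U\text{ rough}}e^{-2\beta|D\cap U|}\le2^{(1/3-\kappa/2)|U|}.\tag{5}$$

*Proof.* We count configurations with a prescribed set $D\cap U$. The sum over this set then gives a factor

$$(1+e^{-2\beta})^{|U|}\le2^{\kappa|U|/10}.\tag{6}$$

With $D\cap U$ prescribed, $\phi_v$ determines $s_v$ for $v\in U$.

We describe a configuration by some side information and a string of bits, which a decoder reads until it has recovered all the spins. For fixed side information these strings form a prefix-free set. So at most $2^b$ configurations need $b$ bits or fewer.

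Call a square *perfect* if, for some family $F$, all its sites in $F$ are $K$-balanced. We use two different descriptions, according to the number of imperfect squares.

*Case I: at least a fraction $10^{-5}$ of the squares of $U$ are imperfect.*

Call $v$ a *$Y$-tie* if $Y_c(v)=0$ for all $c$. The side information has two parts.

- The line sums of the cells of $U$. They cost $2q\log_2(2p+1)/p\le\kappa/10$ bits per site when $p$ is large.
- For each row of each tile and each type in that row, the rightmost $Y$-tie of that type, if there is one. This list costs at most $3\log_2(g+1)/g$ bits per site.

A site $u$ is *dominated* if some listed $Y$-tie $v$ of its tile is such that $v-u\in S$ has positive coordinates.

Index the squares of a tile by $(i,j)$, with $1\le i,j\le G=g/K$. Let $A_{i,j}$ be the set of types of the $Y$-ties lying in squares $(i',j')$ with $i'\ge i$ and $j'\ge j$. It can be read from the list. Call the square $(i,j)$ *steady* if

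$$2\le i,j\le G-2\qquad\text{and}\qquad A_{i-1,j-1}=A_{i+2,j+2}=:A .$$

Along each diagonal of squares the set $A_{i,j}$ decreases at most nine times, and each decrease spoils at most three squares. So a tile has at most $6G+54G=60G$ unsteady squares.

In a steady square and its eight neighbors, two facts follow from the definition:

- every $Y$-tie has its type in $A$;
- every site whose type is adjacent to an element of $A$ is dominated.

The decoder goes through the tile positions in lexicographic order, treating all cells of $U$ together. At each tile position it first recovers the dominated spins, by Lemma 4(b) and the equations $Y_c(v)=0$. It then visits the other sites $u$ in lexicographic order of position, and computes all $Y_c(u)$ by Lemma 4(a). There are three possibilities.

1. The site $u$ is not a $Y$-tie. Then (3) gives $\phi_u$, and hence $s_u$.
2. The site $u$ is a $Y$-tie in a steady square. Its type is in $A$, so all sites $u+r$ with $r\in S$, $|r|\le K$ are dominated and already known. If one of the corresponding $X_r(u)$ is nonzero, (3) again gives $s_u$. Otherwise the decoder reads one bit.
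3. The site $u$ is a $Y$-tie in an unsteady square. The decoder reads one bit.

In a steady square, bits are thus read only at $K$-balanced sites whose type is in $A$ and is adjacent to no element of $A$. These types are pairwise nonadjacent. So at most $K^2/3$ bits are read, and equality implies that the square is perfect. An unsteady square needs at most $K^2$ bits. The number of bits per site is therefore at most

$$\frac13-\frac{10^{-5}}{K^2}+\frac{60K}{g}\le\frac13-\kappa+\frac{60K}g .$$

Adding the side information and using (2), Case I contains at most $2^{(1/3-0.8\kappa)|U|}$ configurations.

*Case II: fewer than a fraction $10^{-5}$ of the squares are imperfect.*

For each perfect square $P$ choose a family $F_P$ as in the definition. Lemma 2, applied to a central window with $\ell=K$, shows that $s$ is 6-periodic on $P\setminus F_P$.

The side information says, for each square, that it is imperfect, or else gives $F_P$ and the 24 periodic values. This costs at most 27 bits per square. It also names a family $F$ that equals $F_P$ for at least one sixth of the perfect squares.

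The spins still unknown are those of the imperfect squares and those of the sets $P\cap F_P$. The decoder first reads all unknown spins off $F$. No two sites of $F$ differ by an element of $S$. So for each $v\in F$ it can now tell whether $v$ is $R$-balanced and, if it is not, compute $\phi_v$ and $s_v$. It reads the remaining spins of $F$.

All cells are rough, so at least one bit is saved in every window of every square with $F_P=F$. The total cost per site, apart from naming $F$, is at most

$$\frac13+10^{-5}+\frac{27}{K^2}-\frac{1-10^{-5}}{6\cdot30^2}<\frac13-10^{-4}.$$

Case II therefore contains at most $6\cdot2^{(1/3-10^{-4})|U|}$ configurations.

Adding the two cases and multiplying by (6) gives (5), since $|U|\ge p^2$ is large. ∎

## 4. The phase transition.

We group the cells into *boxes* of side $L=Mp$, where $M$ is a multiple of 7. A box is $a$-good if all its cells are $a$-good. It is *$a$-correct* if it and its eight neighbors are $a$-good. The number $\zeta$ of $a$-good configurations of a box does not depend on $a$. For fixed $M$ and large $p$,

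$$2^{L^2/3-1}\le\zeta=(2^{p^2/36}-2)^{12M^2}\le2^{L^2/3}.\tag{7}$$

Contours are defined as usual [8, Ch. 7], with boxes in place of sites. Correct boxes that touch, even at a corner, have the same label $a$. A *contour* $\gamma$ is a finite connected component of the incorrect boxes, where corner contacts count. Each component of its complement is given the label of the correct boxes along which it borders $\gamma$. We write $|\gamma|$ for the number of boxes of $\gamma$.

Consider a configuration on $\gamma$, and complete it by $b$-good boxes on every component with label $b$. Let $\Omega(\gamma)$ be the set of configurations for which the incorrect boxes are then exactly those of $\gamma$.

Since $L\ge2R$, Lemma 1 shows that no site within distance $R$ of a correct box is frustrated. At every other site, $\phi_v$ depends only on the spins of the contour containing it. Thus

$$W(\gamma)=\zeta^{-|\gamma|}\sum_{s\in\Omega(\gamma)}e^{-2\beta|D|}$$

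does not depend on the completion. Moreover, the total weight of the configurations with a given family of contours in a union $V$ of $n_V$ boxes is $\zeta^{n_V}\prod_\gamma W(\gamma)$.

**Proposition 6.** *Let $\tau>0$. If $M$ is large enough, and then $p$ is large enough, we have $W(\gamma)\le e^{-\tau|\gamma|}$ for all contours and all $\beta\in[16,\infty]$.*

*Proof.* Fix a completion outside $\gamma$.

If a cell is not rough, choose by a fixed rule a family $F$ and a window which show this. By Lemma 2 with $\ell=3p$, the configuration follows a pattern $(F,\sigma)$ in this cell and its eight neighbors. Call the cell *regular* if $s$ takes both values in it on each class of $F$, and *degenerate* otherwise.

Neighboring regular cells have the same pattern. Indeed, if the first has family $F$, every class off $F$ is constant in the second. So the families coincide, and then so do the periodic values.

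Call a box *singular* if it contains a rough or a degenerate cell. Any other box has a single pattern, and we call the box *wrong* if this pattern is wrong.

By Lemma 1, boxes outside $\gamma$ are neither singular nor wrong. If none of the nine boxes centered at a given box is singular or wrong, that box is correct. Hence the numbers $n_1$ and $n_2$ of singular and wrong boxes satisfy

$$n_1+n_2\ge|\gamma|/9.\tag{8}$$

Record for each box of $\gamma$ that it is singular, or else its pattern. This gives at most $2^{27}$ choices per box. For each cell of a singular box, record that it is rough, or else its pattern and whether it is degenerate. This gives at most $2^{28M^2}$ further choices per singular box.

For a fixed record we sum over the spins as follows.

- We first sum over the union of the rough cells, with all other spins fixed. Proposition 5 gives $2^{(1/3-\kappa/2)p^2}$ per rough cell.
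- A degenerate cell has at most $24\cdot2^{11p^2/36}\le2^{(1/3-\kappa/2)p^2}$ configurations.
- A regular cell outside the wrong boxes has at most $2^{p^2/3}$ configurations.
- In a wrong box choose $(M/7)^2$ sites of the class given by Lemma 3, whose neighborhoods $v+[-R,R]^2$ are disjoint and contained in the box. We keep only the energy of these sites, which does not involve the rough cells. As $\frac34+\frac14e^{-2\beta}\le\frac45$, the box contributes at most $2^{L^2/3}(4/5)^{M^2/49}$.

Each singular box contains a rough or a degenerate cell. Using (7), we get

$$W(\gamma)\le2^{28|\gamma|}\max_{n_1,n_2}\big(2^{28M^2-\kappa p^2/2}\big)^{n_1}(4/5)^{n_2M^2/49},$$

where the maximum is over the pairs satisfying (8). For large $p$ the base of the power $n_1$ is at most $(4/5)^{M^2/49}$. Hence

$$W(\gamma)\le\big[2^{28}(4/5)^{M^2/441}\big]^{|\gamma|},$$

and it suffices to take $M$ large. ∎

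Let $Z_b(V)$ be the sum of $\prod W(\gamma)$ over the families of mutually nontouching contours in $V$ that have matching labels and outer label $b$, and do not touch the complement of $V$. Let $\mathrm{Int}_b\gamma$ be the union of the finite components of the complement of $\gamma$ with label $b$.

We use the following basic result of Pirogov–Sinai theory, in the case where all phases have the same bulk weight ([14]; [15, Theorem 3.1]).

*For a finite set of labels there are constants $\tau_0$ and $C$ with this property. If the weights are translation invariant and $0\le W(\gamma)\le e^{-\tau|\gamma|}$ with $\tau\ge\tau_0$, then there is a label $a$ such that every contour with outer label $a$ satisfies*

$$\Psi(\gamma):=W(\gamma)\prod_b\frac{Z_b(\mathrm{Int}_b\gamma)}{Z_a(\mathrm{Int}_b\gamma)}\le e^{-(\tau-C)|\gamma|}.\tag{9}$$

Our weights are invariant under translations by whole boxes, so Proposition 6 allows us to apply this result.

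*Proof of the Theorem.* Choose $\tau$ large in terms of $\varepsilon$, and then $M$ and $p$ as in Proposition 6.

(i) Let $a$ be the label in (9), and let $V_n$ be a centered square of $n^2$ boxes. Fix an $a$-good configuration outside $V_n$. Condition the Gibbs measure in $V_n$ on the event that all boxes outside $V_n$ or along its boundary are $a$-correct.

Erase an outermost contour $\gamma$ and replace the families in its interior by families with outer label $a$. This shows that $\gamma$ occurs as an outermost contour with probability at most $\Psi(\gamma)$. At most $C_1^k$ contours of size $k$ contain or enclose a given box, with $C_1$ an absolute constant. So this box lies outside all contours and their interiors with probability at least

$$1-\sum_{k\ge1}C_1^ke^{-(\tau-C)k}\ge1-\varepsilon/2 .$$

Given this event, its spins are uniformly distributed over the $a$-good configurations, and their mean is exactly $\sigma_a$. Hence the mean of every $s_v$ is within $\varepsilon$ of $\sigma_a(v)$.

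The conditioning involves only spins near the boundary, so every limit point as $n\to\infty$ is a Gibbs state. Averaging over translations by $6\mathbb Z^2$ gives a periodic Gibbs state with the same bound. Lattice translations and $\rho$ preserve $H$ and act transitively on the twelve profiles. They produce the other eleven states.

(ii) A contour has at most $4|\gamma|$ complementary components. So the families of contours covering a given set of $k$ boxes have total weight at most $\theta^k$, where $\theta=12^4e^{-\tau}<1$. Consequently

$$1\le Z_a(V_n)\le2^{n^2}.\tag{10}$$

For large $\tau$, the families covering at least $\varepsilon n^2/2$ boxes contribute at most $2^{n^2}\theta^{\varepsilon n^2/2}\le e^{-n^2}$.

Now take $\beta<\infty$ and an arbitrary boundary condition. Replace it, and the two outer layers of boxes of $V_n$, by a fixed $a$-good configuration. This map is at most $e^{O(n)}$ to one. It changes the energy and the number of incorrect boxes by $O(n)$. For the same reason, the partition function with the original boundary condition is at least $e^{-O(n)}\zeta^{n^2}$.

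Thus, in every Gibbs state, the probability that $V_n$ has more than $\varepsilon n^2$ incorrect boxes is at most $e^{-n^2+O(n)}$. The Borel–Cantelli lemma gives (ii).

(iii) The residual entropy is the exponential growth rate, per site, of the number of restrictions of ground states to $V_n$. By Lemma 1 this number is at least $\zeta^{n^2}$. The replacement used in (ii), at $\beta=16$, together with (10), bounds it above by $e^{O(n)}(2\zeta)^{n^2}$. By (7), the residual entropy differs from $\frac13\ln2$ by at most $L^{-2}\ln2$. ∎

## 5. Conclusions.

We have proved that the mere tendency of each spin to follow a ferromagnetic majority vote can produce alternate parallel polymers, as proposed in [6]. The order has period six, and it persists down to zero temperature. The staggered magnetization $\frac12|\mu_a(s_v-s_{v+3e_1})|$ is at least $1-\varepsilon$ at the sites inside the polymers.

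The mechanism is that, up to a small correction, entropy is carried only by sites where the vote is tied. A tie fixes the spins that take part in it. The best arrangement therefore frees one diagonal in three, and the strips in between must be frozen with alternate signs.

The range required by the proof is very large, and the rule for ties is invariant under rotations but not under reflections. We have not determined the order of the transition. Whether the unweighted $3\times3$ and cross models have a polymer phase remains open.
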